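\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd,enumerate}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbf{D}}
\newcommand{\Dqc}{\mathbf{D}_{\mathbf{qc}}}
\newcommand{\co}{\mathscr{O}}
\newcommand{\ca}{\mathscr{A}}
\newcommand{\ch}{\mathscr{H}}
\newcommand{\ct}{\mathscr{T}}
\newcommand{\oo}{\otimes}
\newcommand{\la}{\longrightarrow}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HHom}{\mathscr{H}\mathrm{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
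\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ftd}{Ftd}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A short proof of the unbounded base-change theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neeman proved that the right adjoint $g^\times$ of a quasi-proper
pushforward commutes with flat base change on the unbounded derived
category, after restriction to the open set where $g$ has finite
Tor-dimension. We give a short proof. It rests on a cohomological bound
for $g^\times$ over that open set. The bound does not involve properness,
and can therefore be read off from affine charts. We need neither
Thomason's localization theorem, nor compactifications, nor support
theory, nor the resolution property. The proof works for algebraic
stacks, and shows that the noetherian and separatedness hypotheses can
be dropped.
\end{abstract}

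\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Executive summary}

Let $g:X\la Z$ be a proper morphism of noetherian schemes, and let
$g^\times$ be the right adjoint of $\mathbf{R}g_*:\Dqc(X)\la\Dqc(Z)$.
A cartesian square
\[
(\diamondsuit)\qquad\qquad
\begin{CD}
W @>u>> X\\
@VfVV @VVgV\\
Y @>v>> Z
\end{CD}
\]
with $v$ flat gives rise to a base-change map
$\Phi:u^*g^\times\la f^\times v^*$. By Hartshorne~\cite{Hartshorne} and
Verdier~\cite{Verdier} it is invertible on bounded-below complexes. On
unbounded complexes it need not be, see \cite[Example~6.5]{Neeman96}.
The main theorem of Neeman's article~\cite{Neeman23} locates the failure:
$\Phi$ is invertible over the open subset of $W$ where $f$ has finite
Tor-dimension.

Neeman first uses Thomason's localization theorem to handle the case
where this open set is all of $W$. He then works through projective
bundles and their closed substacks, and reaches a general $g$ by
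compactifying an affine chart in two ways and comparing the results by
support theory. We replace these steps by one estimate. For schemes it
reads as follows; the general version is Proposition~\ref{bound}.

\begin{prop}
Let $R$ be a noetherian ring and $g:X\la\Spec R$ a separated morphism of
schemes, of finite type. Let $j:U\la X$ be the open set where $g$ has
finite Tor-dimension. Then there is an integer $d$ with
$j^*g^\times\D(R)^{\leq0}\subset\Dqc(U)^{\leq d}$.
\end{prop}

Since $g$ is not assumed proper we may cut $X$ into pieces. The \v Cech
resolution of $\co_X$ builds $g^\times M$, in finitely many steps, out of
the direct images of complexes $\RHom_R(A,M)$, with $\Spec A$ open in
$X$. If $A_\p$ has finite Tor-dimension over $R$, then multiplication by
some $a\notin\p$ on $A$ factors through a bounded complex of free
$R$--modules. Hence $a$ kills the high cohomology of $\RHom_R(A,M)$, and
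this is the bound.

When $g$ is proper, the bound and a truncation show that $j^*g^\times$
respects coproducts. Thus over the open set in question the source and
target of $\Phi$ both respect coproducts. They agree on compact objects
by the classical theorem, so they agree everywhere. For stacks the only
further ingredient is a substitute for the finite \v Cech resolution.

\section{Introduction}

Our stacks are algebraic, quasi-compact and quasi-separated. Call a stack
$X$ \emph{admissible} if its diagonal is quasi-affine and $\Dqc(X)$ is
compactly generated. The other terms in the following statement are
recalled in Section~\ref{Snot}.

\begin{theorem}\label{main}
Let $(\diamondsuit)$ be a 2-cartesian square of stacks, with $X$, $Y$ and
$Z$ admissible. Assume that $v$ is flat, and that $g$ is concentrated,
pseudo-coherent and quasi-proper. Let $u':U\la W$ be a morphism whose
image lies in the set where $f$ has finite Tor-dimension. Then
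\[
{u'}^*\Phi:{u'}^*u^*g^\times\la{u'}^*f^\times v^*
\]
is an isomorphism on all of $\Dqc(Z)$, and these two functors respect
coproducts.
\end{theorem}

\begin{remark}
This contains Neeman's theorem in both of its forms,
\cite[Theorems~1.7 and~6.10]{Neeman23}. There the stacks are noetherian
and $g$ is of finite type, hence pseudo-coherent. The stacks of his
Theorem~1.7 are admissible by \cite[Theorems~A and~B]{Hall-Rydh}, and
admissibility is among the hypotheses of his Theorem~6.10. We do not need
the remaining hypotheses of the latter: that $g$ be separated, that there
be \'etale covers with the resolution property, and that Thomason's
condition hold. The noetherian hypothesis, which
\cite[Remark~6.11]{Neeman23} traces to support theory and
compactifications, goes away with these tools. The preliminary
base-change results \cite[Lemmas~0.1 and~5.20]{Neeman23} are recovered in
Remark~\ref{variants}. We do not revisit the later sections of
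\cite{Neeman23}, where the formalism of $f^!$ is deduced from base change.
\end{remark}

\begin{remark}
Several of the ideas below have been used before. For morphisms of
schemes that have finite Tor-dimension \emph{everywhere}, Lipman and
Neeman~\cite[\S\S1, 3, 4]{Lipman-Neeman} bound $g^\times$ without assuming
properness, and they obtain projective resolutions by passing through a
polynomial ring. They also observe that, for proper maps, boundedness
implies the preservation of coproducts. Neeman says in
\cite[Remark~1.21]{Neeman23} that boundedness would yield a second proof
of his theorem. He announces a direct proof of boundedness which still
relies on Thomason's localization theorem; we are not aware that it has
appeared. Hall and Priver~\cite[Theorem~3.1]{Hall-Priver} prove base
change for proper, tame morphisms of finite Tor-dimension over a
concentrated base. They reduce to an affine base by means of Hall's
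theorem~\cite[Theorem~7.1]{Hall} that smooth covers of concentrated
stacks are descendable, and we imitate this reduction.

Our Proposition~\ref{charts} is a variant of Hall's theorem, for compact
objects on stacks that need not be concentrated. Its proof adapts an
argument of Mathew~\cite{Mathew}, based on the vanishing of composites of
phantom maps~\cite{Christensen-Strickland}. The use of an annihilator of
a single Ext class in Lemma~\ref{affine} is a standard device, compare
\cite{Iyengar-Takahashi}. Section~\ref{Sbelow} is the known proof of the
bounded-below theorem. What we add is that the bound holds over an open
subset, for a reason visible on affine charts, and that this suffices for
the whole theorem.
\end{remark}

\section{Notation}\label{Snot}

All functors between the categories $\Dqc$ are derived, and $\HHom$ is the
internal Hom of $\Dqc(X)$. A triangulated functor $F$ is \emph{bounded
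above} if $F(\Dqc^{\leq0})\subset\Dqc^{\leq d}$ for some $d$. A
\emph{chart} of $X$ is a smooth morphism, not necessarily surjective, from
an affine scheme to $X$. A morphism is \emph{concentrated} if its
pullbacks to affine schemes have finite quasi-coherent cohomological
dimension.

\begin{reminder}\label{HR}
We use the following facts from Hall and Rydh~\cite{Hall-Rydh}.
\begin{enumerate}[\upshape (i)]
\item
Representable morphisms are concentrated, and concentrated morphisms are
stable under composition and base change (Lemma~2.5). If $g$ is
concentrated then $g_*$ is bounded above, respects coproducts and commutes
with flat base change (Theorem~2.6). It satisfies the projection formula
(Corollary~4.12) and has a right adjoint $g^\times$ (Theorem~4.14). Since
$g_*$ respects coproducts, $g^*$ preserves compact objects.
\item
If $g$ is quasi-affine then $g_*$ is conservative (Corollary~2.8). Hence
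$g^*$ takes a set of compact generators to a set of compact generators.
\item
Compact objects are perfect (Lemma~4.4). For each compact $G$ there is an
integer $m$ with $\Hom(G,\Dqc^{\leq-m})=0$ (Lemma~4.5).
\end{enumerate}
\end{reminder}

\begin{reminder}
Let $(\diamondsuit)$ be 2-cartesian, with $g$ concentrated and $v$ flat.
Write $\beta:v^*g_*\la f_*u^*$ for the base-change isomorphism, and
$\varepsilon_g:g_*g^\times\la\id$ for the counit. The map $\Phi$ is defined
by the equation $\varepsilon_f\circ f_*\Phi\circ\beta=v^*\varepsilon_g$.
There are natural isomorphisms
\begin{align}
\delta:g_*\HHom(C,g^\times M)&\cong\HHom(g_*C,M),\label{dual}\\
g^\times(G\oo M)&\cong g^*G\oo g^\times M
   \qquad\text{for $G$ perfect},\label{linear}\\
g^\times v_*&\cong u_*f^\times.\label{push}
\end{align}
They are obtained by taking right adjoints in
$g_*(g^*(-)\oo C)\cong(-)\oo g_*C$, in
$G^\vee\oo g_*(-)\cong g_*(g^*G^\vee\oo-)$, and in $\beta$. Explicitly,
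$\delta$ corresponds to the pairing
\begin{equation}\label{pair}
g_*\HHom(C,g^\times M)\oo g_*C\la g_*g^\times M\la M
\end{equation}
given by cup product, evaluation and the counit.
\end{reminder}

\begin{reminder}\label{pc}
For this paragraph see \cite[Expos\'es I and III]{SGA6}. An object of
$\Dqc(X)$ is \emph{pseudo-coherent} if, on each chart, it is isomorphic to
a bounded-above complex of finitely generated free modules. If $P$ is
pseudo-coherent, $M$ is bounded below and $v$ is flat, then
\begin{equation}\label{local}
v^*\HHom(P,M)\la\HHom(v^*P,v^*M)
\end{equation}
is an isomorphism. Indeed, locally and in any given degree, the sheaf Hom
from $P$ to $M$ is computed by a perfect truncation of $P$. It is therefore
quasi-coherent and compatible with flat pullback. The morphism $g$ is
\emph{quasi-proper} if $g_*$ preserves pseudo-coherent objects.

A ring map $R\la A$ is \emph{pseudo-coherent} if $A$ is a quotient of a
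polynomial ring $B=R[x_1,\dots,x_n]$ and has a resolution by finitely
generated free $B$--modules. Examples are smooth maps, and finite-type maps
of noetherian rings. A morphism $g:X\la Z$ is pseudo-coherent if $R\la A$
is so for all charts $\Spec R\la Z$ and $\Spec A\la X\times_Z\Spec R$. This
may be checked on one surjective pair of charts, and is stable under flat
base change.

We say that $g$ has \emph{finite Tor-dimension at} $x\in X$ if, for such a
pair of charts and a prime $\p\subset A$ over $x$, the $R$--module $A_\p$
has finite Tor-dimension. Let $\Ftd(g)$ be the set of these points. Tor
commutes with flat base change, and flat local homomorphisms are
faithfully flat. Hence the choices do not matter, and in $(\diamondsuit)$
we have $\Ftd(f)=u^{-1}\Ftd(g)$.
\end{reminder}

\section{A review of the bounded-below theorem}\label{Sbelow}

The argument of this section is that of Lipman~\cite[\S4.6]{Lipman} and
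Neeman~\cite[Lemmas~5.9 and~5.20(ii)]{Neeman23}.

\begin{notation}\label{setup}
Let $(\diamondsuit)$ be 2-cartesian, with $X$ and $Z$ admissible, $v$ flat,
and $g$ concentrated and quasi-proper. The letter $C$ will range over the
compact objects of $\Dqc(X)$. Note two things.
\begin{enumerate}[\upshape (i)]
\item
The object $f_*u^*C\cong v^*g_*C$ is pseudo-coherent.
\item
If $Y$ is affine then $v$ is quasi-affine, because the diagonal of $Z$ is.
Hence $u$ is quasi-affine. By Reminder~\ref{HR}(ii) the $u^*C$ are compact
generators of $\Dqc(W)$, and $W$ is admissible.
\end{enumerate}
\end{notation}

\begin{lemma}\label{detect}
The functors $f_*\HHom(u^*C,-)$ are jointly conservative.
\end{lemma}

\begin{proof}
As $C$ is perfect these functors commute with flat base change on $Y$.
Pulling back to a surjective chart, we may assume $Y$ affine. The functors
are then the $\RHom(u^*C,-)$, and the $u^*C$ generate.
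\end{proof}

\begin{prop}\label{below}
If $M\in\Dqc(Z)$ is bounded below, then
$\Phi:u^*g^\times M\la f^\times v^*M$ is an isomorphism.
\end{prop}

\begin{proof}
Consider the diagram
\[
\begin{CD}
v^*g_*\HHom(C,g^\times M) @>{v^*\delta}>> v^*\HHom(g_*C,M)\\
@V{\beta}VV @VV{\eqref{local}}V\\
f_*\HHom(u^*C,u^*g^\times M) @. \HHom(v^*g_*C,v^*M)\\
@V{f_*\HHom(u^*C,\Phi)}VV @VV{\HHom(\beta^{-1},\id)}V\\
f_*\HHom(u^*C,f^\times v^*M) @>{\delta}>> \HHom(f_*u^*C,v^*M)
\end{CD}
\]
It commutes: once we identify $f_*u^*C$ with $v^*g_*C$, both paths
correspond to $v^*$ of the pairing \eqref{pair}. For the upper path this is
the description of $\delta$. For the lower path it holds because $\beta$
respects cup products and
$\varepsilon_f\circ f_*\Phi\circ\beta=v^*\varepsilon_g$. Since $C$ is
perfect and $g_*C$ is pseudo-coherent, every arrow other than
$f_*\HHom(u^*C,\Phi)$ is an isomorphism. Hence so is this one, and
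Lemma~\ref{detect} applies.
\end{proof}

\section{Building compact objects out of charts}

The goal is Proposition~\ref{charts}. For a separated scheme it follows at
once from the \v Cech resolution of $\co_X$, and a reader interested only
in that case may skip ahead.

\begin{notation}
Let $X$ be admissible and fix a surjective chart $h:S=\Spec A\la X$. Put
$\ca=h_*\co_S$, and form a triangle
\[
J\stackrel{\xi}{\la}\co_X\la\ca\la\Sigma J.
\]
Write $\xi^n:J^{\oo n}\la\co_X$ for the $n$th tensor power of $\xi$. The
$k$-fold fibre product $S_k$ of $S$ over $X$ is a quasi-affine scheme,
smooth over $X$. By flat base change and the projection formula,
$\ca^{\oo k}$ is the direct image of $\co_{S_k}$, and
$h^*\ca=\mathbf{R}\Gamma(S_2,\co)$.
\end{notation}

\begin{lemma}\label{ghost}
Let $G\in\Dqc(X)$ be compact. There is an integer $n\geq1$ such that, for
every perfect $P$ and every $E\in\Dqc(X)$, all composites
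\[
\begin{CD}
P\oo G @>>> J^{\oo n}\oo E @>{\xi^n\oo E}>> E
\end{CD}
\]
vanish.
\end{lemma}

\begin{proof}
Replacing $E$ by $P^\vee\oo E$, we may assume $P=\co_X$. If
$F\in\Dqc^{\geq0}$ then the unit $F\la h_*h^*F$ is a map in $\Dqc^{\geq0}$,
and it is injective on $\ch^0$ because $h$ is faithfully flat. Its fibre
is $J\oo F$. Thus $J\oo\Dqc^{\geq0}\subset\Dqc^{\geq1}$.

Choose $m$ with $\Hom(G,\Dqc^{\leq-m})=0$, and then $n\geq1$ with
$G\in\Dqc^{\leq n-m}$. The object $J^{\oo n}\oo\tau^{>-m}E$ lies in
$\Dqc^{>n-m}$, so it receives no nonzero map from $G$. Therefore any map
$G\la J^{\oo n}\oo E$ lifts to $J^{\oo n}\oo\tau^{\leq-m}E$. Its composite
with $\xi^n\oo E$ then factors through $\tau^{\leq-m}E$, and must vanish.
\end{proof}

For the next lemma recall a general property of compactly generated
categories, see \cite[\S2]{Krause}. The maps $P\la N$ from compact objects
to a given $N$ form a filtered category, and $H(N)=\colim_{P\to N}H(P)$ for
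every homological functor $H$ to abelian groups that respects coproducts.

\begin{lemma}\label{countable}
Every tensor power $N$ of $J$ is the homotopy colimit of a sequence of
compact objects.
\end{lemma}

\begin{proof}
Call an object of $\D(A)$ \emph{countable} if it is isomorphic to a
bounded-above complex of countably generated free modules. This property is
preserved by shifts, cones and tensor products. Smooth $A$--algebras are
pseudo-coherent, hence countable. The \v Cech complex of a finite affine
cover of $S_2$ shows that $h^*\ca$ is countable, and so $h^*J$ and $h^*N$
are too. Thus $h^*N$ is represented by the union of a sequence
$Q_1\subset Q_2\subset\cdots$ of perfect subcomplexes.

For every perfect $Q\in\D(A)$ we now have
\[
\colim_i\Hom(Q,Q_i)=\Hom(Q,h^*N)=\colim_{P\to N}\Hom(Q,h^*P).
\]
Apply this alternately with $Q=Q_i$ and with $Q=h^*P$. Inductively we obtain
compact objects $P_1\la P_2\la\cdots$ over $N$, integers $i_1<i_2<\cdots$,
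and maps over $h^*N$
\[
Q_{i_1}\la h^*P_1\la Q_{i_2}\la h^*P_2\la\cdots
\]
in which any two consecutive arrows compose to the transition map of one of
the two sequences. It follows that $\colim_kH^*(h^*P_k)=H^*(h^*N)$. As
$h^*$ is conservative, $N$ is the homotopy colimit of the $P_k$.
\end{proof}

\begin{prop}\label{charts}
Let $X$ be admissible. Every compact object $G\in\Dqc(X)$ lies in the thick
subcategory $\ct$ generated by the objects $t_*\co_T$, where $t:T\la X$
runs over the charts of $X$.
\end{prop}

\begin{proof}
Let $n$ be as in Lemma~\ref{ghost}. The map $\xi^{2n}\oo G$ is the
composite
\[
J^{\oo2n}\oo G\stackrel{a}{\la}J^{\oo n}\oo G\stackrel{b}{\la}G,
\]
where $a$ and $b$ both have the form $\xi^n\oo E$. Lemma~\ref{countable}
gives a triangle
\[
\coprod_kP_k\oo G\la J^{\oo2n}\oo G\la\coprod_k\Sigma P_k\oo G
\la\coprod_k\Sigma P_k\oo G
\]
with the $P_k$ perfect. By Lemma~\ref{ghost} the map $a$ vanishes on the
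first term, so it factors through the third. By the same lemma $b$ kills
every map out of the third term. Hence $\xi^{2n}\oo G=0$, and $G$ is a
direct summand of $\mathrm{Cone}(\xi^{2n})\oo G$.

It remains to see that this last object lies in $\ct$. The \v Cech complex
of a finite affine cover of $S_k$ shows that $\ca^{\oo k}\in\ct$ for all
$k\geq1$. By induction on $i$, the triangle defining $J$ gives
$J^{\oo i}\oo\ca^{\oo k}\in\ct$. The cone on $\xi^{2n}$ is an iterated
extension of the $J^{\oo i}\oo\ca$ with $0\leq i<2n$, so it belongs to
$\ct$. Finally $\ct\oo G\subset\ct$, because $t_*\co_T\oo G\cong t_*t^*G$
and the perfect complex $t^*G$ is in the thick subcategory generated by
$\co_T$.
\end{proof}

\section{An upper bound for $g^\times$}

Nothing in this section involves properness.

\begin{lemma}\label{affine}
Let $R\la A$ be a pseudo-coherent ring map, and let $\p\subset A$ be a prime
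such that $A_\p$ has finite Tor-dimension over $R$. There exist
$a\in A-\p$ and an integer $d$ such that multiplication by $a$ on $A$
factors, in $\D(R)$, through a complex of free $R$--modules concentrated in
degrees $[-d,0]$.
\end{lemma}

\begin{proof}
Write $A$ as a quotient of $B=R[x_1,\dots,x_n]$, with a resolution $F$ by
finitely generated free $B$--modules. Let $\q\subset B$ be the preimage of
$\p$, and let $k$ be the residue field of $R$ at the preimage of $\p$. The
complex
\[
A_\p\oo^{\mathbf L}_Bk(\q)\;\cong\;
\big(A_\p\oo^{\mathbf L}_Rk\big)\oo^{\mathbf L}_{k[x_1,\dots,x_n]}k(\q)
\]
is bounded, since $k[x_1,\dots,x_n]$ has finite global dimension. A
sufficiently high syzygy in $F_\q$ is therefore a finitely presented
$B_\q$--module with $\Tor_1(-,k(\q))=0$, hence free. Thus $A_\p$ has
projective dimension $\leq d$ over $B_\q$, for some $d\geq1$.

Let $L$ be the complex $F^{-d}\la\cdots\la F^0$. There is a triangle in
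$\D(B)$
\[
L\la A\stackrel{e}{\la}\Sigma^{d+1}\Omega\la\Sigma L
\]
with $\Omega$ a module. The class $e$ lies in $\Ext^{d+1}_B(A,\Omega)$. The
terms of $F$ are finitely generated, so this module localizes at $\q$ to
$\Ext^{d+1}_{B_\q}(A_\p,\Omega_\q)=0$. Hence $be=0$ for some $b\in B-\q$,
which means that $b:A\la A$ factors through $L$. The terms of $L$ are free
over $R$, and we take for $a$ the image of $b$.
\end{proof}

\begin{corollary}\label{open}
With $a$ and $d$ as in Lemma~\ref{affine}, let $i>d$. Then $a$ annihilates
$\Tor^R_i(A,N)$ for every module $N$, and it annihilates $H^i\RHom_R(A,M)$
for every $M\in\D(R)^{\leq0}$. In particular $\Ftd(g)$ is open whenever $g$
is pseudo-coherent.
\end{corollary}

\begin{proof}
The action of $a$ factors through the corresponding group with $L$ in place
of $A$, and that group is zero. The statement about Tor shows that $A[1/a]$
has Tor-dimension $\leq d$ over $R$, which gives the openness.
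\end{proof}

\begin{prop}\label{bound}
Let $X$ be admissible, and let $g:X\la\Spec R$ be concentrated and
pseudo-coherent. Let $j:U\la X$ be a quasi-compact open substack contained
in $\Ftd(g)$. Then $j^*g^\times$ is bounded above.
\end{prop}

\begin{proof}
Consider the objects $K\in\Dqc(X)$ for which the functor
$j^*\HHom\big(K,g^\times(-)\big)$ is bounded above. They form a thick
subcategory, and we want it to contain $\co_X=g^*R$. This object is compact
since $g$ is concentrated. By Proposition~\ref{charts} it suffices to treat
$K=h_*\co_S$, with $h:S=\Spec A\la X$ a chart.

By \eqref{dual}, applied to $h$, we have
\[
\HHom(h_*\co_S,g^\times M)\;\cong\;h_*h^\times g^\times M
\;\cong\;h_*\RHom_R(A,M).
\]
Put $V=h^{-1}U$ and let $h':V\la U$ be the restriction of $h$. Then $j^*$
of the above is $h'_*\big(\RHom_R(A,M)|_V\big)$. The quasi-compact set $V$
is covered by finitely many $\Spec A[1/a]$ with $a$ as in
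Lemma~\ref{affine}. Hence $\RHom_R(A,-)|_V$ is bounded above by
Corollary~\ref{open}, and $h'_*$ is bounded above by Reminder~\ref{HR}(i).
\end{proof}

\section{Coproducts and the base-change theorem}

\begin{prop}\label{coprod}
In the situation of Notation~\ref{setup}, assume that $g$ is
pseudo-coherent and $Y$ is admissible. Let $j:U\la W$ be a quasi-compact
open substack contained in $\Ftd(f)$. Then $F=j^*f^\times$ respects
coproducts.
\end{prop}

\begin{proof}
\emph{Step 1: $Y$ is affine.} Suppose first that the objects $M_\lambda$ are
uniformly bounded below. Applying $\Hom(u^*C,-)$ to the map
$\coprod f^\times M_\lambda\la f^\times\coprod M_\lambda$ gives
\[
\bigoplus\Hom(f_*u^*C,M_\lambda)\la\Hom\Big(f_*u^*C,\coprod M_\lambda\Big).
\]
This is bijective, because the pseudo-coherent complex $f_*u^*C$ may be
replaced in all these groups by one perfect truncation. The $u^*C$
generate, so $F$ respects the coproduct of the $M_\lambda$.

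By Notation~\ref{setup}(ii) the stack $W$ is admissible, and
Proposition~\ref{bound} gives a $d$ with
$F(\Dqc^{\leq0})\subset\Dqc^{\leq d}$. Hence
$\ch^i(FM)\la\ch^i(F\tau^{\geq i-d}M)$ is an isomorphism for all $i$ and
$M$. Truncation commutes with coproducts, so the case just treated shows
that each $\ch^iF$ respects all coproducts.

\smallskip
\emph{Step 2: $Y$ is arbitrary admissible.} The objects $K\in\Dqc(Y)$ for
which $F(K\oo-)$ respects coproducts form a thick subcategory. Let
$t:T\la Y$ be a chart, let $f_T$ and $j_T$ be the pullbacks of $f$ and $j$
along $t$, and let $s:U\times_YT\la U$ be the projection. The projection
formula, \eqref{push} and flat base change give
\[
F(t_*\co_T\oo-)\;\cong\;j^*f^\times t_*t^*\;\cong\;
s_*\circ\big(j_T^*f_T^\times\big)\circ t^*.
\]
All three factors respect coproducts, the middle one by Step~1 for the flat
map $vt:T\la Z$. Proposition~\ref{charts} now shows that $F(G\oo-)$ respects
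coproducts for every compact $G\in\Dqc(Y)$.

By \eqref{linear} this functor is $j^*f^*G\oo F(-)$. So if $D$ is the cone
on a comparison map $\coprod FM_\lambda\la F\coprod M_\lambda$, then
$j^*f^*G\oo D=0$ for all compact $G$. The objects $G$ satisfying this
equation form a localizing subcategory, which must be all of $\Dqc(Y)$.
Taking $G=\co_Y$ gives $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $\Ftd(g)$ is open, its preimage in $W$ is $\Ftd(f)$, and $U$ is
quasi-compact. Hence $u'$ factors through $u^{-1}V$ for some quasi-compact
open $V\subset\Ftd(g)$. We may assume that $u'$ is the inclusion of
$u^{-1}V$.

The functor ${u'}^*f^\times v^*$ respects coproducts by
Proposition~\ref{coprod}. The same proposition, with $v=\id_Z$, shows that
$g^\times(-)|_V$ respects coproducts, and therefore so does its pullback
${u'}^*u^*g^\times$. It follows that the objects on which ${u'}^*\Phi$ is an
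isomorphism form a localizing subcategory of $\Dqc(Z)$. Compact objects are
bounded, so they belong to it by Proposition~\ref{below}. As $\Dqc(Z)$ is
compactly generated, this subcategory is everything.
\end{proof}

The application in \cite[Remark~1.21]{Neeman23}, which extends
\cite[Theorem~4.9.4]{Lipman} to unbounded complexes, is now immediate.

\begin{corollary}
Let $g$ be as in Theorem~\ref{main}, and let $V\subset\Ftd(g)$ be a
quasi-compact open substack. Then $g^\times(-)|_V$ is bounded above.
\end{corollary}

\begin{proof}
Take for $v$ a surjective chart of $Z$. By Theorem~\ref{main} the pullback
of this functor to the cover $u^{-1}V$ is $f^\times v^*(-)|_{u^{-1}V}$, which
is bounded above by Proposition~\ref{bound}.
\end{proof}

\begin{remark}\label{variants}
Lemmas~0.1 and~5.20 of \cite{Neeman23} cover bounded-below complexes, and the
case $\Ftd(f)=W$. They impose no condition on $Y$, and the second imposes
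none on the diagonal of $X$. Proposition~\ref{below} and the following two
observations recover them.
\begin{enumerate}[\upshape (i)]
\item
\emph{If $\Ftd(f)=W$, then $Y$ may be arbitrary in Theorem~\ref{main}.} The
hypothesis on $Y$ served only to show that ${u'}^*f^\times$ respects
coproducts. In the present case the projection formula, over a chart of $Y$,
shows that the pseudo-coherent complex $Q=f_*u^*C$ has finite Tor-dimension.
Thus $Q$ is perfect, and by \eqref{dual} the functor
$f_*\HHom\big(u^*C,f^\times(-)\big)\cong Q^\vee\oo(-)$ respects coproducts.
The jointly conservative functors of Lemma~\ref{detect} also respect
coproducts, hence so does $f^\times$.
\item
\emph{The diagonal of $X$ need not be quasi-affine.} We used this only for
the \v Cech complexes on $S_k$ in Lemma~\ref{countable} and
Proposition~\ref{charts}. In general $S_k$ is an algebraic space. It is
admissible by \cite[Theorem~A]{Hall-Rydh} and its structure sheaf is compact,
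so Proposition~\ref{charts} for $S_k$ takes the place of the \v Cech complex.
In Lemma~\ref{countable} one then needs that a direct summand of a countable
complex is countable. This holds because a summand is the mapping telescope
of an idempotent.
\end{enumerate}
\end{remark}

\end{document}
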